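\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\qs}{\boldsymbol{q}}
\newcommand{\rs}{\boldsymbol{r}}
\newcommand{\xs}{\boldsymbol{x}}
\newcommand{\ys}{\boldsymbol{y}}

\title{A Short Proof of Polynomial Sample Complexity\\ for Non-truthful Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Hartline and Taggart: in any
single-parameter feasibility environment, a winner-pays-bid or all-pay
mechanism with nearly optimal equilibrium welfare or revenue can be learned
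and run from polynomially many bids. We bound representation error with one
second-moment inequality for concave functions, and we recover values from
bids with a difference quotient. The proof is self-contained and improves the
bounds. With $n$ agents and $T$ ranks per agent, the representation error
falls from $O((n/T)^{1/3})$ to $4(n/T)^{1/2}$, and the number of design-time
samples becomes logarithmic in the inverse failure probability.
\end{abstract}

\section{Introduction}

A designer who is bound to the winner-pays-bid or all-pay format faces two
obstacles to learning a good mechanism. Her data are bids rather than values,
and the bids change whenever the mechanism does. \citet{HT19} overcame both
with \emph{surrogate-ranking mechanisms}, which allocate according to the rank
of each agent's bid among samples from that agent's own bid distribution.

These mechanisms are simple, but their analysis is long. It passes through an
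intermediate family of binning mechanisms, three transformations of allocation
rules, and a worst-case comparison of auctions with posted prices. It then
imports an inference theorem from \citet{CHN16}. This paper keeps the
mechanisms and replaces that analysis, including the imported theorem.

\paragraph{Problem Statement.}
There are $n$ agents with independent values, and an arbitrary set system
specifies which agents can be served together. Given $\epsilon,\delta\in(0,1)$,
\citet{HT19} ask for a family of mechanisms with the following properties.
\begin{itemize}
\item[C1.] A member of the family can be selected from $p_{\rm design}$
  \emph{design-time} profiles of equilibrium bids, whichever member produced
  them.
\item[C2.] The selected mechanism can be run with $p_{\rm run}$
  \emph{run-time} profiles of its own equilibrium bids.
\item[C3.] With probability at least $1-\delta$ over the design-time samples,
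  its expected equilibrium performance is within $\epsilon$ of optimal.
\end{itemize}
Both sample sizes should be polynomial. Running time is not considered.

\paragraph{Approach and Results.}
We prove the main theorem of \citet{HT19}, which is the first item below, and
its two companions. Each holds under the original hypotheses with a better
bound.
\begin{itemize}
\item (Theorem~\ref{thm:main}.) For values in $[0,1]$, winner-pays-bid and
  all-pay mechanisms satisfy C1--C3 with additive loss, for welfare and, under
  regularity, for revenue. We obtain $p_{\rm run}=O(n^3\epsilon^{-2})$ and
  $p_{\rm design}=O(n^{22}\epsilon^{-16}\log(2n/\delta))$. The original bounds
  are $O(n^4\epsilon^{-3})$ and
  $\tilde O(n^{28}\epsilon^{-20}\delta^{-2})$.\footnote{The last two exponents
  are printed without their minus signs in the original. We quote the bound
  that its proof gives.}
\item (Theorem~\ref{thm:truthful}.) For unbounded regular distributions,
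  truthful mechanisms satisfy C1--C3 for revenue with multiplicative loss. We
  obtain $O(n\epsilon^{-2})$ and $O(n^{8}\epsilon^{-12}\log(2n/\delta))$, in
  place of $O(n\epsilon^{-3})$ and $\tilde O(n^{10}\epsilon^{-22})$.
\item (Theorem~\ref{thm:rep}.) Some surrogate-ranking mechanism with $T$ ranks
  obtains a $1-4\sqrt{n/T}$ fraction of the optimal welfare or, under
  regularity, revenue. The original fraction is $1-O(\sqrt[3]{n/T})$.
\end{itemize}

Two observations drive the proof. First, an agent's contribution to either
objective is a nonnegative concave function of her quantile threshold. If the
threshold is moved slightly toward $1/2$, this function remains nearly as large
on a whole interval around the new threshold. Ranking against samples only adds
noise to the threshold, and the variance of the noise bounds the loss from
leaving the interval. Second, an agent's value is the slope of her payment
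against her allocation. The allocation is known, and the payment can be read
from the bids. The allocation may be exponentially flat, but the error in the
payment is then smaller by the same factor.

\paragraph{Related Work.}
The closest work is \citet{HT19}, and we know of no later simplification of it.
From that paper we take the mechanisms, the equilibrium concept, and the
reduction to i.i.d.\ position auctions, whose equilibria were studied by
\citet{CH13}. We also take three ideas: treating the extreme ranks as buffers,
using expected order statistics as surrogate values, and comparing with a
randomly resampled optimal mechanism. Ranking against samples and resampling go
back to \citet{JS07}, \citet{HKM11}, and \citet{HL15}. What is new is the direct
comparison in Section~\ref{sec:rep}. It needs no binning mechanisms, no separate
analysis of promotion and demotion, and no correlation gap \citep{Y11}.

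Recovering values from best responses is the method of \citet{GPV00}.
\citet{CHN16} and \citet{CHNS} estimate and iron multi-unit revenues in position
auctions, and they already exploit the fact that errors in bids scale with the
slope of the allocation rule. Our estimator is cruder than theirs, which is why
its analysis is short. Uniform convergence of empirical quantiles was applied to
revenue curves by \citet{RS16}. For learning truthful mechanisms without the
restriction to ranks, much smaller sample sizes are known in several settings
\citep{GHZ19,CHMY23}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and states the two outside results that
we use. Section~\ref{sec:srm} describes the mechanisms and their equilibria.
Section~\ref{sec:rep} bounds the representation error, and
Section~\ref{sec:inference} learns the mechanism from samples.

\section{Preliminaries}\label{sec:prelim}

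Agent $i$ has an independent uniform \emph{quantile} $q_i\in[0,1]$ and value
$v_i(q_i)\ge0$, where $v_i$ is nonincreasing. Utilities are quasilinear. The
feasible allocations form a set $\X\subseteq\{0,1\}^n$, which need not be
downward closed. We assume that each agent is served by some feasible allocation
and unserved by another. Any other agent has a fixed allocation and can be
deleted.\footnote{For revenue, this ignores a fixed fee charged to an agent who
must always be served. No such fee is possible under the normalization
$v_i(1)=0$ that \citet{HT19} use in their revenue analysis.}

We treat the two objectives together through the \emph{objective curve}
\[
\Phi_i(q)=\int_0^q v_i(s)\,ds\quad\text{(welfare)},
\qquad\qquad
\Phi_i(q)=q\,v_i(q)\quad\text{(revenue)},
\]
extended continuously to $q=0$ and $q=1$. For welfare we assume finite expected
values. For revenue we assume \emph{regularity}, which means that $\Phi_i$ is
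concave. In both cases $\Phi_i$ is nonnegative and concave.

An allocation rule $\xs:[0,1]^n\to\X$ is \emph{monotone} if each $x_i$ is
nonincreasing in $q_i$. Agent $i$ then has a \emph{threshold}
$t_i(\qs_{-i})\in[0,1]$: she is served below it and unserved above it. Our
benchmark is
\begin{equation}\label{eq:opt}
\OPT=\max_{\xs\text{ monotone}}\ \sum\nolimits_i \E\,\Phi_i(t_i(\qs_{-i})).
\end{equation}
For welfare, this is the expected maximum welfare, since maximizing welfare is
monotone. For revenue, \citet{M81} showed that no Bayesian incentive compatible
and individually rational mechanism earns more than $\OPT$.

\paragraph{Order Statistics.}
Let $B_1\le\dots\le B_{T-1}$ be the order statistics of $T-1$ independent
uniform variables on $[0,1]$. The variable $B_j$ has mean $\mu=j/T$, variance
$\mu(1-\mu)/(T+1)$, and density
\[
f_j(q)=(T-1)\tbinom{T-2}{j-1}q^{j-1}(1-q)^{T-1-j}\le T.
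\]
Define $P_i(j)=\E\,\Phi_i(B_j)$. This sequence is concave in $j$. Indeed, given
$B_{j-1}$ and $B_{j+1}$, the variable $B_j$ is uniform between them, so the
conditional mean of $\Phi_i(B_j)$ is at least
$\frac12(\Phi_i(B_{j-1})+\Phi_i(B_{j+1}))$.

Our only concentration bound is the Dvoretzky--Kiefer--Wolfowitz inequality, in
its quantile form.

\begin{theorem}[\citealp{M90}]\label{thm:dkw}
Draw $N$ independent uniform variables on $[0,1]$, and for $q\in(0,1]$ let
$\tilde q$ be the $\lceil qN\rceil$th smallest. With probability at least
$1-2e^{-2N\eta^2}$, we have $|\tilde q-q|\le\eta$ for all $q$.
\end{theorem}

\section{Surrogate-Ranking Mechanisms and Their Equilibria}\label{sec:srm}

This section recalls the mechanisms and expresses their performance through the
numbers $P_i(j)$.

\begin{definition}[\citealp{HT19}]
A \emph{surrogate-ranking mechanism} (SRM) with $T$ ranks has \emph{surrogate
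values} $\psi_i^1\ge\dots\ge\psi_i^T$ for each agent $i$.
\begin{enumerate}
\item It computes the rank $r_i$ of agent $i$'s bid among $T-1$ run-time samples
  of her bid distribution. Rank $1$ is the highest, and ties are broken
  uniformly at random.
\item It selects the $\xs\in\X$ that maximizes $\sum_i\psi_i^{r_i}x_i$, breaking
  ties by a fixed order on $\X$.
\item It charges winners their bids (winner-pays-bid), all agents their bids
  (all-pay), or winners their threshold bids (truthful).
\end{enumerate}
A \emph{stationary equilibrium} is a strategy profile in which each agent best
responds when the samples come from the bid distributions of that same profile.
\end{definition}

The allocation is monotone in each rank. Hence agent $i$ is served exactly when
$r_i\le j_i(\rs_{-i})$, for a \emph{rank threshold}
$j_i(\rs_{-i})\in\{0,\dots,T\}$. Under any strategy profile, an agent's bid is
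exchangeable with her samples, so the ranks are independent and uniform. The
probabilities $\pi_i^j=\Prob[j_i(\rs_{-i})=j]$ therefore depend only on the
mechanism. So do the functions
\begin{equation}\label{eq:x}
x_i(q)=\pi_i^T+\sum_{j=1}^{T-1}\pi_i^j\,\Prob[q<B_j],
\qquad
a_i(q)=-x_i'(q)=\sum_{j=1}^{T-1}\pi_i^jf_j(q).
\end{equation}

Call an SRM \emph{responsive} if no $a_i$ is identically zero. Our family
consists of the responsive SRMs with $T$ ranks. This restriction is needed for
C1, since nothing can be learned from an agent whose bid never affects her
allocation.

In a responsive SRM, each agent in effect plays a position auction against
$T-1$ copies of herself. The next lemma is the standard description of the
resulting equilibrium. For completeness, Appendix~\ref{app:eq} proves it without
continuity assumptions. In the truthful format, ``equilibrium'' always means
truth-telling.

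\begin{lemma}\label{lem:eq}
A responsive SRM has a stationary equilibrium in each format. In every
equilibrium, up to null sets and relabeling quantiles of equal value, agent $i$
has interim allocation $x_i(q)$ and interim payment
$p_i(q)=\int_q^1v_i(s)a_i(s)\,ds$. Her bid $\beta_i(q)$ is nonincreasing. It
equals $p_i(q)$ in the all-pay format and $p_i(q)/x_i(q)$ in the winner-pays-bid
format.
\end{lemma}

Agent $i$ thus contributes $\int_0^1v_ix_i$ to welfare and
$\int_0^1p_i=\int_0^1q\,v_i(q)a_i(q)\,dq$ to revenue. Substituting \eqref{eq:x},
and dropping the nonnegative $\pi_i^T$ term for welfare, gives the same bound
for both objectives and all formats:
\begin{equation}\label{eq:perf}
\text{equilibrium performance}\ \ge\ \sum_i\sum_{j=1}^{T-1}\pi_i^j\,P_i(j).
\end{equation}

\section{Representation Error of Buffered Mechanisms}\label{sec:rep}

In this section we prove that the family contains a nearly optimal mechanism.

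\begin{theorem}\label{thm:rep}
For $T\ge16n$, some responsive SRM with $T$ ranks has equilibrium performance at
least $(1-4\sqrt{n/T})\,\OPT$ in every payment format.
\end{theorem}

Throughout, let
\[
k=1+\big\lceil\sqrt{T/n}\,\big\rceil,\qquad m=T-2k.
\]
Since $T\ge16n$, we have $2nk/T\le2\sqrt{n/T}+4n/T\le3\sqrt{n/T}\le 3/4$. In
particular, $m\ge1$. We call $k+1,\dots,T-k$ the \emph{middle ranks}.
Section~\ref{sec:buffer} reduces the theorem to finding a good allocation rule on
the middle ranks, and Section~\ref{sec:compare} finds one.

\subsection{Reduction to the Middle Ranks}\label{sec:buffer}

\begin{definition}
An SRM is \emph{buffered} if each agent's first $k$ surrogate values equal $M$
and her last $k$ equal $-M$, where $M>\sum_i\max_{r\text{ middle}}|\psi_i^r|$.
\end{definition}

In a buffered SRM, suppose that all agents other than $i$ have middle ranks.
This has probability $(m/T)^{n-1}$. Agent $i$ is then served in her first $k$
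ranks and unserved in her last $k$, so $k\le j_i\le T-k$. In particular, buffered
SRMs are responsive.

Now let $\ys$ be any monotone rule that maps profiles of middle ranks to $\X$.
Define its rank threshold $j_i(\rs_{-i})$ as $k$ plus the number of middle ranks
at which $i$ is served. For sequences $Q=(Q_1,\dots,Q_n)$ indexed by
$\{k,\dots,T-k\}$, define the \emph{score}
\[
S(\ys,Q)=\sum\nolimits_i\E\,Q_i(j_i(\rs_{-i})),
\]
where the ranks are independent uniform middle ranks.

\begin{lemma}\label{lem:score}
\begin{enumerate}
\item[(a)] A buffered SRM that allocates by $\ys$ on the middle ranks has
  equilibrium performance at least $(m/T)^{n-1}S(\ys,P)$.
\item[(b)] If every $Q_i$ is concave, then the buffered SRM with middle
  surrogate values $\psi_i^r=Q_i(r)-Q_i(r-1)$ maximizes $S(\cdot,Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), all terms of \eqref{eq:perf} are nonnegative. In the contribution of
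agent $i$, keep only the event that the other agents have middle ranks. For (b),
concavity makes the surrogate values nonincreasing. Telescoping gives
\[
S(\ys,Q)=\sum\nolimits_iQ_i(k)+m\,\E\sum\nolimits_i\psi_i^{r_i}\,y_i(\rs),
\]
and the SRM maximizes the last sum at every $\rs$.
\end{proof}

\subsection{Rank Thresholds Versus Quantile Thresholds}\label{sec:compare}

The next lemma is the core of the proof. It shows that the rank threshold
$k+mt$, rounded either way, is nearly as good as the quantile threshold $t$.

\begin{lemma}\label{lem:key}
Let $\Phi$ be nonnegative and concave on $[0,1]$, let $t\in[0,1]$, and let $j$
be an integer with $|j-k-mt|\le1$. Then
\[
\E\,\Phi(B_j)\ \ge\ \Big(1-\frac1{k-1}\Big)\frac mT\,\Phi(t).
\]
\end{lemma}

\begin{proof}
Let $h=\frac mT\Phi(t)$ and $[L,H]=[\frac{mt}T,\frac{mt+2k}T]$. Every point of
$[L,H]$ has the form $\frac mTt+(1-\frac mT)s$ with $s\in[0,1]$, so $\Phi\ge h$
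on $[L,H]$. The mean $\mu=j/T$ of $B_j$ lies in this interval, at distance at
least $d=(k-1)/T$ from both ends.

For $b<L$, concavity and $\Phi(0)\ge0$ give $\Phi(b)\ge\frac bL\Phi(L)$. Since
$L\le\mu$ and $\mu-b\ge d$,
\[
\Phi(b)\ \ge\ h\,\frac b\mu\ =\ h\Big(1-\frac{\mu-b}{\mu}\Big)
\ \ge\ h\Big(1-\frac{(b-\mu)^2}{d\,\mu}\Big).
\]
For $b>H$, the same argument from the right endpoint gives this bound with
$1-\mu$ in the denominator in place of $\mu$. Hence, for every $b\in[0,1]$,
\[
\Phi(b)\ \ge\ h\Big(1-\frac{(b-\mu)^2}{d\,\mu(1-\mu)}\Big).
\]
Put $b=B_j$ and take expectations. The variance of $B_j$ is at most
$\mu(1-\mu)/T$, and $dT=k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
Let $\xs$ attain \eqref{eq:opt}, with thresholds $t_i$. Draw independent uniform
offsets $U_1,\dots,U_n\in(0,1)$. Define a monotone rule on the middle ranks by
\[
\ys^U(\rs)=\xs(\qs'),\qquad q_i'=(r_i-k-U_i)/m .
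\]
Fix $U$ and $\rs_{-i}$, and write $t=t_i(\qs'_{-i})$. As $r_i$ varies, $q_i'$
visits one point in each of the $m$ equal subintervals of $[0,1]$. Agent $i$ is
therefore served at $\lfloor mt\rfloor$ or $\lceil mt\rceil$ middle ranks, and
Lemma~\ref{lem:key} applies to her rank threshold. When $U$ and $\rs$ are
random, $\qs'$ is uniform on $[0,1]^n$. Summing over agents gives
\[
\max_{\ys}S(\ys,P)\ \ge\ \E_U\,S(\ys^U,P)\ \ge\
\Big(1-\frac1{k-1}\Big)\frac mT\,\OPT .
\]
Since $1/(k-1)\le\sqrt{n/T}$ and $(m/T)^n\ge1-2nk/T\ge1-3\sqrt{n/T}$, it follows
that
\begin{equation}\label{eq:best}
(m/T)^{n-1}\max_{\ys}S(\ys,P)\ \ge\ \big(1-4\sqrt{n/T}\,\big)\OPT .
\end{equation}
Each $P_i$ is concave, so Lemma~\ref{lem:score} with $Q=P$ gives the required
SRM.
\end{proof}

\section{Reduction from Sample Complexity to Estimating Curves}
\label{sec:inference}

It remains to select the mechanism from data. Section~\ref{sec:error} shows that
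it suffices to estimate each objective curve in the $L^1$ norm on $[0,1]$.
Section~\ref{sec:bids} obtains such estimates from bids, and
Section~\ref{sec:samples} sets the parameters.

\subsection{Design from Estimated Curves}\label{sec:error}

\begin{lemma}\label{lem:error}
Let $T\ge16n$. From any integrable estimates $\hat\Phi_1,\dots,\hat\Phi_n$, one
can construct a responsive SRM with equilibrium performance at least
\[
\big(1-4\sqrt{n/T}\,\big)\OPT-2T\sum\nolimits_i\|\hat\Phi_i-\Phi_i\|_1 .
\]
\end{lemma}

\begin{proof}
Let $\gamma_i=T\|\hat\Phi_i-\Phi_i\|_1$ and $\hat P_i(j)=\int_0^1f_j\hat\Phi_i$.
Since $f_j\le T$, we have $|\hat P_i-P_i|\le\gamma_i$. Let $Q_i$ be the least
concave majorant of $\hat P_i$ on $\{k,\dots,T-k\}$. The sequence $P_i+\gamma_i$
is a concave majorant, so $|Q_i-P_i|\le\gamma_i$ as well. Thus
$|S(\ys,Q)-S(\ys,P)|\le\sum_i\gamma_i$ for every $\ys$.

Select the buffered SRM of Lemma~\ref{lem:score}(b). It maximizes $S(\cdot,Q)$,
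so it maximizes $S(\cdot,P)$ to within $2\sum_i\gamma_i$. Now apply
Lemma~\ref{lem:score}(a) and \eqref{eq:best}.
\end{proof}

\subsection{Inference from Bids}\label{sec:bids}

We consider one agent and drop her subscript. The functions $x$ and $a$ in
\eqref{eq:x} now refer to the mechanism that produced the data, so the designer
knows them.

\begin{lemma}\label{lem:bids}
Let values lie in $[0,1]$, and let $0<\rho\le1/4$. Take
$N\ge\frac12T^2\rho^{-4}\ln(2/\delta)$ independent equilibrium bids of the agent
in any responsive winner-pays-bid or all-pay SRM with $T$ ranks. From them one
can compute $\hat v$ such that $\|\hat v-v\|_1\le35\rho$ with probability at
least $1-\delta$.
\end{lemma}

\begin{proof}
Let $\Delta=\rho/T$ and $\eta=\rho\Delta$. By Lemma~\ref{lem:eq}, the
$\lceil qN\rceil$th highest bid is $\beta(\tilde q)$, with $\tilde q$ as in
Theorem~\ref{thm:dkw}. With probability at least $1-\delta$, we have
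$|\tilde q-q|\le\eta$ for all $q$. Assume this event.

Estimate the payment by $\hat p(q)=\beta(\tilde q)$ in the all-pay format and by
$\hat p(q)=\beta(\tilde q)\,x(q)$ in the winner-pays-bid format. Since
$v\le1$ and $\beta\le1$, in either case
\begin{equation}\label{eq:phat}
|\hat p(q)-p(q)|\ \le\ |\hat p(q)-p(\tilde q)|+|p(\tilde q)-p(q)|
\ \le\ 2\,|x(\tilde q)-x(q)| .
\end{equation}
For $q\in[2\rho,1-2\rho]$ set
\[
\hat v(q)=\frac{\hat p(q)-\hat p(q+\Delta)}{x(q)-x(q+\Delta)},
\]
and set $\hat v(q)=0$ elsewhere. With $p$ in place of $\hat p$, this quotient is
the $a$-weighted average of $v$ over $[q,q+\Delta]$. It then lies between
$v(q+\Delta)$ and $v(q)$.

To bound the effect of using $\hat p$, let $J=[q-\eta,q+\Delta+\eta]$. This
interval lies in $[\rho,1-\rho]$ and has length at most $2\Delta$. For $s\in J$,
\[
|(\ln f_j)'(s)|=\Big|\frac{j-1}{s}-\frac{T-1-j}{1-s}\Big|
\le\frac T\rho=\frac1\Delta .
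\]
So each $f_j$ varies by a factor of at most $e^2$ on $J$, and so does their
nonnegative combination $a$. By \eqref{eq:phat}, the numerator of $\hat v(q)$ has
error at most $4\eta\max_Ja$. Its denominator is at least $\Delta\min_Ja>0$. The
quotient therefore has error at most $4e^2\eta/\Delta\le30\rho$, and
\[
|\hat v(q)-v(q)|\ \le\ 30\rho+v(q)-v(q+\Delta).
\]
The integral of the right side over $[2\rho,1-2\rho]$ is at most $30\rho+\Delta$.
The two remaining intervals contribute at most $4\rho$.
\end{proof}

\subsection{Sample Complexity Bounds}\label{sec:samples}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For values in $[0,1]$, there are families of winner-pays-bid and of all-pay
mechanisms that satisfy C1--C3 for welfare, with additive loss $\epsilon$ and
\[
p_{\rm run}=O(n^3\epsilon^{-2}),\qquad
p_{\rm design}=O\big(n^{22}\epsilon^{-16}\log(2n/\delta)\big).
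\]
If the distributions are regular, the same holds for revenue.
\end{theorem}

\begin{proof}
Take the responsive SRMs with $T=\lceil64n^3/\epsilon^2\rceil$ ranks. Each runs
with $T-1$ sample profiles. Apply Lemma~\ref{lem:bids} to every agent, with
$\rho=\epsilon/(140nT)$ and failure probability $\delta/n$. This uses
$O(T^6n^4\epsilon^{-4}\log(2n/\delta))$ profiles, which is the stated bound.

Set $\hat\Phi_i(q)=\int_0^q\hat v_i$ for welfare and
$\hat\Phi_i(q)=q\,\hat v_i(q)$ for revenue. In both cases, with probability at
least $1-\delta$, every agent has
$\|\hat\Phi_i-\Phi_i\|_1\le\|\hat v_i-v_i\|_1\le35\rho$. Since $\OPT\le n$, the
mechanism of Lemma~\ref{lem:error} loses at most
$4n\sqrt{n/T}+70nT\rho\le\epsilon$.
\end{proof}

In the truthful format the samples are values, and the same reduction handles
unbounded distributions.

\begin{theorem}\label{thm:truthful}
For regular, possibly unbounded distributions, there is a family of truthful
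mechanisms that satisfies C1--C3 for revenue, with multiplicative loss $\epsilon$
and
\[
p_{\rm run}=O(n\epsilon^{-2}),\qquad
p_{\rm design}=O\big(n^{8}\epsilon^{-12}\log(2n/\delta)\big).
\]
\end{theorem}

\begin{proof}
First, $\Phi_i(t)\le\OPT$ for all $i$ and $t$. To see this, choose one feasible
allocation that serves $i$ and one that does not. The rule that uses the first
when $q_i<t$ and the second otherwise is monotone, and all terms of
\eqref{eq:opt} are nonnegative.

Let $T=\lceil64n/\epsilon^2\rceil$, $\rho=\epsilon/(16nT)$, and $\eta=\rho^2$.
Take $N=\lceil\frac12\rho^{-4}\ln(2n/\delta)\rceil$ value profiles. The
$\lceil qN\rceil$th highest value of agent $i$ is $v_i(\tilde q)$. By
Theorem~\ref{thm:dkw}, with probability at least $1-\delta$, we have
$|\tilde q-q|\le\eta$ for all agents and all $q$. Set
$\hat\Phi_i(q)=q\,v_i(\tilde q)$ for $q\ge2\rho$, and $\hat\Phi_i(q)=0$
otherwise. With $v_i=0$ beyond $1$,
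\begin{align*}
\|\hat\Phi_i-\Phi_i\|_1
&\le2\rho\,\OPT+\int_{2\rho}^1\big(v_i(q-\eta)-v_i(q+\eta)\big)\,dq\\
&\le2\rho\,\OPT+2\eta\,v_i(\rho)
\ =\ 2\rho\,\OPT+2\rho\,\Phi_i(\rho)\ \le\ 4\rho\,\OPT .
\end{align*}
The mechanism of Lemma~\ref{lem:error} thus loses at most
$(4\sqrt{n/T}+8nT\rho)\,\OPT\le\epsilon\,\OPT$.
\end{proof}

Both design-time bounds remain impractically large. We chose the estimators for
brevity and have not tried to optimize the exponents.

\appendix
\section{Proof of Lemma~\ref{lem:eq}}\label{app:eq}

This is the usual payment-identity argument. Fix an agent and drop her
subscript. Whatever the others do, her rank threshold has law $\pi$. By
responsiveness, $a>0$ on $(0,1)$, so $x$ is strictly decreasing.

In the truthful format, an agent with rank threshold $j\in\{1,\dots,T-1\}$ faces
the posted price $v(B_j)$. With threshold $T$ she is served for free.
Truth-telling is therefore dominant, and it yields allocation $x$ and payment
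$p$.

For the other two formats, write her bid distribution as the law of $\beta(u)$,
with $u$ uniform and $\beta$ nonincreasing. Random tie-breaking amounts to
drawing $u$ conditionally on each bid and ranking by $u$. Given $u$, she is
served with probability $x(u)$. Her expected payment $\bar p(u)$ is $\beta(u)$ in
the all-pay format and $\beta(u)x(u)$ in the winner-pays-bid format. With value
$\nu$, her utility is $W(\nu,u)=\nu x(u)-\bar p(u)$.

\paragraph{Uniqueness.}
For any $u'\in(0,1)$, she can secure utility arbitrarily close to $W(\nu,u')$, or
more, by bidding just above $\beta(u')$. The exception is the winner-pays-bid
format with $\nu\le\beta(u')$, where bidding zero suffices. So in equilibrium her
$u$ almost surely maximizes $W(\nu,\cdot)$. Two such pairs $(\nu,u)$ and
$(\nu',u')$ with $u<u'$ satisfy
\[
\nu'\ \le\ \frac{\bar p(u)-\bar p(u')}{x(u)-x(u')}\ \le\ \nu .
\]
Her value is thus nonincreasing in $u$, so it equals $v(u)$ almost surely.
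Summing over fine partitions gives $\bar p(u)-\bar p(u')=\int_u^{u'}va$. A zero
bid is served with probability at least $x(1)$, so
$0\le\bar p(u)\le v(u)(x(u)-x(1))$, which tends to $0$ as $u\to1$. Hence
$\bar p=p$ almost everywhere.

\paragraph{Existence.}
Let $\beta=p$ or $\beta=p/x$, according to the format. This function is
continuous on $(0,1)$. It is nonincreasing because $p'=-va$, $p\le vx$, and
$(p/x)'=-a(vx-p)/x^2$ almost everywhere. These formulas also show that $\beta$ is
constant on an interval only if $v$ is, so ties occur only among equal values.

The derivative of $W(v(q),u)$ in $u$ is $a(u)(v(u)-v(q))$. Hence $W(v(q),\cdot)$
is maximized at $q$, and at every $u$ tied with $q$. Any bid in the range of
$\beta$ yields an average of values of $W(v(q),\cdot)$. A bid above the range
yields allocation $x(0)$ at cost at least $p(0)$. A bid below it yields
allocation $x(1)$ at cost at least $p(1)=0$. No deviation is profitable. \qed

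\end{document}
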